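\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Pmn}{\mathcal P_{m|n}}
\newcommand{\Ind}{\operatorname{Ind}_{\p}^{\G}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[The BGG-type resolution, one box at a time]
{The BGG-type resolution for tensor $\gl(m|n)$-modules, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

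\begin{abstract}
Cheng, Kwon and Lam proved that every irreducible tensor module over
$\gl(m|n)$ has a resolution by direct sums of Kac modules. We give a short
proof by induction on the number of boxes of the Young diagram. The
resolution of the trivial module is the polynomial de Rham complex, and a
box is added by tensoring with the natural module and taking a generalized
eigenspace of the Casimir operator.

\vspace{.3cm}
\noindent{\bf Key words:} BGG resolution, Kac module, tensor module,
translation functor.

\vspace{.3cm}
\noindent{\bf Mathematics Subject Classifications (2020):} 17B10, 17B55.
\end{abstract}

\maketitle

\section{Introduction}

Finite-dimensional simple modules over a semisimple Lie algebra have
resolutions by direct sums of Verma modules \cite{BGG}, and also by direct
sums of generalized Verma modules \cite{Le}. For Lie superalgebras the first
statement is false in general. Cheng, Kwon and Lam
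\cite[Theorem 5.1]{CKL} showed, however, that the irreducible tensor modules
of $\gl(m|n)$ are resolved by direct sums of Kac modules, indexed by coset
representatives in the Weyl group of $\gl(m+\infty)$.

Their proof first produces a resolution whose terms have Kac flags. The
flags are identified by a comparison with $\gl(m+\infty)$, and then split by
means of Brundan's Kazhdan-Lusztig theory \cite{B}. Three later approaches
prove more general statements. The super duality of Cheng and Lam \cite{CL}
transports the classical resolution along an equivalence of categories.
Brundan and Stroppel \cite{BS2,BS4} resolve all Kostant modules, through a
Morita equivalence with Khovanov's diagram algebras. Coulembier \cite{C}
uses Kostant's Laplacian and splitting operators to obtain a resolution by
modules induced from Kostant homology. For tensor modules the highest weights
of this homology are supplied by a separate calculation of Cheng and Zhang
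\cite{CZ}.

In this article we prove the theorem of \cite{CKL} from the Poincar\'e lemma,
the formulas of Cauchy and Pieri, and the eigenvalues of the quadratic
Casimir operator. The idea is the following. The Koszul resolution of the
trivial module already consists of direct sums of Kac modules. In \cite{CKL}
it is tensored with the whole irreducible module, which is how flags arise.
We tensor with one copy of $\C^{m|n}$ at a time, and project onto a
generalized Casimir eigenspace after each step. Each Kac module is then
carried to a single Kac module or to zero, so there is never an extension to
split. No character formula, homology calculation or passage to infinite
rank is needed.

The method is the translation principle of Jantzen \cite{J} and Zuckerman
\cite{Z}, whose application to the de Rham complex is familiar for Lie
algebras (see e.g.~\cite{ER}). The functors obtained from $\C^{m|n}$ are of
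the kind used in \cite{B,BS4}. Here they need not be equivalences, as they
may change the degree of atypicality, but their exactness is enough. Our
contribution is only the observation that this principle by itself yields
the theorem of \cite{CKL}.

We work over $\C$, and $\N$ denotes the set of positive integers.

\section{Preliminaries}

Fix $m,n\in\N$. The conjugate of a partition $\la$ is written $\la'$, its
size $|\la|$, and its number of nonzero parts $\ell(\la)$. The indices
$-m,\dots,-1,1,2,\dots$ of \cite{CKL} are renamed $1,2,3,\dots$ throughout.

\subsection{The Lie superalgebra $\gl(m|n)$}
Let $\G=\gl(m|n)$, with matrix units $E_{ij}$ for $1\le i,j\le m+n$, and let
$E=\C^{m|n}$ be its natural module. Put $s_i=1$ for $i\le m$ and $s_i=-1$
for $i>m$. Highest weights refer to the upper triangular Borel subalgebra. A
weight is written $\mu=(\mu_1,\dots,\mu_m\,|\,\mu_{m+1},\dots,\mu_{m+n})$,
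where $\mu_i=\mu(E_{ii})$. All our weights are integral, and vectors of
weight $\mu$ are given the parity of $\sum_{i>m}\mu_i$. We call $\mu$
\emph{dominant} if $\mu_i\ge\mu_{i+1}$ for $i\ne m$.

Write $\G=\G_{-1}\oplus\G_0\oplus\G_{+1}$, where $\G_0=\gl(m)\oplus\gl(n)$
and $\G_{+1}$, $\G_{-1}$ are the upper and lower odd blocks. Set
$\p=\G_0\oplus\G_{+1}$. For dominant $\mu$, let $L^0(\mu)$ be the irreducible
$\G_0$-module of highest weight $\mu$, with $\G_{+1}$ acting by zero. The
\emph{Kac module} $V(\mu)=\Ind L^0(\mu)$ is a finite-dimensional highest
weight module. It has a unique maximal submodule, with quotient $L(\mu)$.

\subsection{Sequences and the infinite Weyl group}
Let $\X$ be the set of finitely supported integer sequences
$\nu=(\nu_1,\nu_2,\dots)$ such that $\nu_i\ge\nu_{i+1}$ for $i\ne m$. For
$\nu\in\X$, the tail $\nu^+=(\nu_{m+1},\nu_{m+2},\dots)$ is a partition. If
$\nu_{m+1}\le n$, we define the dominant weight
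\[
\nu^\natural=\bigl(\nu_1,\dots,\nu_m\,\big|\,(\nu^+)'_1,\dots,(\nu^+)'_n\bigr).
\]
If $\nu_{m+1}>n$, we follow \cite{CKL} in setting $V(\nu^\natural)=0$. Let
$\ep_i$ be the sequence with $1$ in position $i$ and $0$ elsewhere.

The group $W$ of finitary permutations of $\N$ acts on finitely supported
sequences by the dot action
\begin{equation}\label{dot}
(w\circ\nu)_{w(j)}-w(j)=\nu_j-j\qquad(j\in\N).
\end{equation}
In particular
\begin{equation}\label{dotbox}
w\circ\nu+\ep_{w(j)}=w\circ(\nu+\ep_j).
\end{equation}
Let $W^0$ be the set of minimal length coset representatives consisting of
those $w$ for which $w^{-1}$ increases on $\{1,\dots,m\}$ and on
$\{m+1,m+2,\dots\}$. An element $w\in W^0$ amounts to a choice of positive
integers $i_1<\dots<i_m$, namely $i_a=w^{-1}(a)$, and its length is
$l(w)=\sum_a(i_a-a)$. Let $W^0_k$ be the finite set of elements of $W^0$ of
length $k$. Then $W^0_0=\{1\}$ and $W^0_1=\{\sigma\}$, where $\sigma$
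interchanges $m$ and $m+1$. For a partition $\la$ the sequence $\la_j-j$
strictly decreases, so \eqref{dot} gives $w\circ\la\in\X$ for all $w\in W^0$.

\begin{lem}\label{pieri}
For $\nu\in\X$, the module $V(\nu^\natural)\otimes E$ has a filtration with
successive quotients $V((\nu+\ep_i)^\natural)$, one for each $i\in\N$ such
that $\nu+\ep_i\in\X$.
\end{lem}

\begin{proof}
If $\nu_{m+1}>n$, all these modules are zero. Otherwise the tensor identity
gives $V(\nu^\natural)\otimes E\cong\Ind(L^0(\nu^\natural)\otimes E)$. The
$\p$-module $L^0(\nu^\natural)\otimes E$ has the submodule
$L^0(\nu^\natural)\otimes\C^m$ with quotient $L^0(\nu^\natural)\otimes\C^n$,
and $\G_{+1}$ kills both. By Pieri's formula for $\gl(m)$ and $\gl(n)$, their
direct sum contains one copy of $L^0(\mu)$ for each dominant $\mu$ obtained
by adding $1$ to a coordinate of $\nu^\natural$, and nothing else. Adding a
box commutes with conjugation of partitions. Hence these $\mu$ are the
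weights $(\nu+\ep_i)^\natural$ with $\nu+\ep_i\in\X$ and
$(\nu+\ep_i)_{m+1}\le n$. It remains to apply the exact functor $\Ind$.
\end{proof}

\subsection{Irreducible tensor modules}\label{tensor}
Let $\Pmn\subset\X$ be the set of partitions $\la$ with $\la_{m+1}\le n$.
The modules $L(\la^\natural)$ with $\la\in\Pmn$ are the \emph{irreducible
tensor modules} \cite{BR,S}. From their theory we use only that
$E^{\otimes d}$ is completely reducible. This holds because $E_{ij}$ and
$E_{ji}$ are adjoint for the Hermitian form in which the standard basis of
$E^{\otimes d}$ is orthonormal.

\section{Eigenvalues of the Casimir operator}

We use the following central element of $U(\G)$:
\[
\Omega=\sum_{i,j}s_jE_{ij}E_{ji}-(m-n)\sum_iE_{ii}.
\]
Since $s_jE_{ij}E_{ji}=s_iE_{ji}E_{ij}+s_jE_{ii}-s_iE_{jj}$, it can be
rewritten as
\begin{equation}\label{ordered}
\Omega=\sum_iE_{ii}\Bigl(s_iE_{ii}-s_i-2\sum_{j<i}s_j\Bigr)
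+2\sum_{i<j}s_iE_{ji}E_{ij}.
\end{equation}
For a finitely supported sequence $\nu$, put
\[
c(\nu)=\sum_{i\ge1}\nu_i(\nu_i+1-2i)
=\sum_{i\ge1}\Bigl[\bigl(\nu_i-i+\tfrac12\bigr)^2-\bigl(i-\tfrac12\bigr)^2\Bigr].
\]
The second expression and \eqref{dot} show that, for $w\in W$ and $j\in\N$,
\begin{equation}\label{crules}
c(w\circ\nu)=c(\nu),\qquad c(\nu+\ep_j)=c(\nu)+2(\nu_j+1-j).
\end{equation}
The next lemma is a form of \cite[Lemma 3.3]{CKL}; we prove it directly.

\begin{lem}\label{casimir}
For $\nu\in\X$, the element $\Omega$ acts on $V(\nu^\natural)$ by the scalar
$c(\nu)$.
\end{lem}

\begin{proof}
We may assume that $\nu_{m+1}\le n$. Put $h_b=(\nu^+)'_b$. Applying
\eqref{ordered} to the highest weight vector, we find the scalar
\[
\sum_{i=1}^m\nu_i(\nu_i+1-2i)+\sum_{b=1}^nh_b(2b-2m-1-h_b).
\]
The $b$th term of the second sum is $\sum_{i=m+1}^{m+h_b}2(b-i)$. So that sum
is the total of $2(b-i)$ over all $(i,b)$ with $i>m$ and $1\le b\le\nu_i$.
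Summing over $b$ first gives $\sum_{i>m}\nu_i(\nu_i+1-2i)$.
\end{proof}

For a partition $\la$ and a finite-dimensional $\G$-module $M$, let $T_\la M$
be the generalized eigenspace of $\Omega$ on $M\otimes E$ for the eigenvalue
$c(\la)$. It is a direct summand of $M\otimes E$, and the functor $T_\la$ is
exact.

\begin{prop}\label{translate}
Suppose that $\kappa$ and $\la=\kappa+\ep_r$ are partitions. Then
\[
T_\la V((w\circ\kappa)^\natural)\cong V((w\circ\la)^\natural)
\qquad\text{for all }w\in W^0.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{pieri} and \eqref{dotbox}, the module
$V((w\circ\kappa)^\natural)\otimes E$ has a filtration with quotients
$V((w\circ(\kappa+\ep_j))^\natural)$, one for each $j$ with
$w\circ(\kappa+\ep_j)\in\X$. The index $j=r$ occurs, because
$w\circ\la\in\X$. By Lemma~\ref{casimir} and \eqref{crules}, $\Omega$ acts on
the quotient with index $j$ by
\[
c(\kappa+\ep_j)=c(\kappa)+2(\kappa_j+1-j).
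\]
This number strictly decreases with $j$, so it equals $c(\la)$ only for
$j=r$.
\end{proof}

\section{The BGG-type resolution for the trivial module}

The complex in this section is the standard Koszul complex
(cf.~\cite[Section 4]{CKL}). Let $S^k$ be the ordinary $k$th symmetric power
of the $\G_0$-module $\G_{-1}$, with $\G_{+1}$ acting by zero, and put
$D_k=\Ind S^k$.

\begin{prop}\label{trivial}
The trivial $\G$-module has a resolution
$\cdots\to D_1\to D_0\to\C\to0$, and
$D_k\cong\bigoplus_{w\in W^0_k}V((w\circ0)^\natural)$ as $\G$-modules.
\end{prop}

\begin{proof}
The powers $y^k$ with $y\in\G_{-1}$ span $S^k$. For $k\ge1$, consider the
$\G_0$-homomorphism $S^k\to D_{k-1}$ given by $y^k\mapsto ky\otimes y^{k-1}$.
Its image is killed by every $x\in\G_{+1}$. Indeed
$xy\otimes y^{k-1}=1\otimes[x,y]\cdot y^{k-1}$, and the even element $[x,y]$
commutes with $y$, since $[y,y]=0$. So this map induces a $\G$-homomorphism
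$\partial\colon D_k\to D_{k-1}$.

By the PBW theorem, $\bigoplus_kD_k=\Lambda(\G_{-1})\otimes S(\G_{-1})$ is
the space of polynomial differential forms on $\G_{-1}^*$, and $\partial$ is
the exterior derivative, up to a sign depending on the degree of the form.
Thus $\partial^2=0$, and by the Poincar\'e lemma the homology consists of the
constants in $D_0$. This gives the resolution.

Since $\G_{-1}\cong\C^{m*}\otimes\C^n$, Cauchy's formula
\cite[Theorem 2.1.2]{H} reads
\begin{equation}\label{cauchy}
S^k\cong\bigoplus_{|\tau|=k,\ \ell(\tau)\le\min(m,n)}
L^0(-\tau_m,\dots,-\tau_1\,|\,\tau_1,\dots,\tau_n),
\end{equation}
where $\tau$ runs over partitions. On the other hand,
$w\mapsto\tau=(i_m-m,\dots,i_1-1)$ is a bijection from $W^0_k$ to the
partitions of $k$ with at most $m$ parts. The number $w^{-1}(m+j)$ is the
$j$th positive integer outside $\{i_1,\dots,i_m\}$. It is less than $i_a$
exactly when $i_a-a\ge j$, which happens for $\tau'_j$ values of $a$. Hence
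$w^{-1}(m+j)=j+m-\tau'_j$. As $(w\circ0)_i=i-w^{-1}(i)$, we get
\[
w\circ0=(-\tau_m,\dots,-\tau_1,\tau'_1,\tau'_2,\dots).
\]
So $V((w\circ0)^\natural)$ is zero if $\ell(\tau)>n$, and otherwise it is
induced from the summand of \eqref{cauchy} indexed by $\tau$.
\end{proof}

\section{Strong BGG-type resolutions for irreducible tensor modules}

We can now prove the main result, which is \cite[Theorem 5.1]{CKL}.

\begin{thm}\label{main}
Let $\la\in\Pmn$. There is an exact sequence of $\G$-modules
\[
\cdots\xrightarrow{\,d_3\,}Z_2\xrightarrow{\,d_2\,}Z_1
\xrightarrow{\,d_1\,}Z_0\xrightarrow{\,d_0\,}L(\la^\natural)\lra0
\]
in which $Z_k\cong\bigoplus_{w\in W^0_k}V((w\circ\la)^\natural)$ as
$\G$-modules. Here $V(\nu^\natural)=0$ if $\nu_{m+1}>n$.
\end{thm}

\begin{proof}
We use induction on $|\la|$, and show at the same time that
$L(\la^\natural)$ is a direct summand of $E^{\otimes|\la|}$. The case $\la=0$
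is Proposition~\ref{trivial}. If $\la\ne0$, remove a corner box to obtain
$\kappa\in\Pmn$, and apply $T_\la$ to the resolution of
$L(\kappa^\natural)$. By Proposition~\ref{translate}, the result is an exact
sequence
\[
\cdots\lra Z_1\xrightarrow{\,d_1\,}Z_0\lra M\lra0,
\qquad M=T_\la L(\kappa^\natural),
\]
with the required terms $Z_k$.

The module $M$ is a direct summand of $E^{\otimes|\la|}$, and so is
completely reducible. It is also a quotient of $Z_0\cong V(\la^\natural)$,
and so is either $L(\la^\natural)$ or zero. Now
$Z_1\cong V((\sigma\circ\la)^\natural)$, where
\begin{equation}\label{sigma}
\sigma\circ\la=(\la_1,\dots,\la_{m-1},\la_{m+1}-1,\la_m+1,\la_{m+2},\dots).
\end{equation}
As $\la_{m+1}-1<\la_m$, every weight $\mu$ of $Z_1$ satisfies
$\sum_{i\le m}\mu_i<\sum_{i\le m}\la_i$. Therefore the image of $d_1$ does not
contain the highest weight vector of $Z_0$, and $M\ne0$.
\end{proof}

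\begin{rem}
The proof also applies for $n=\infty$, with \eqref{ordered} as the definition
of $\Omega$. The modules that occur are then subquotients of the
$D_k\otimes E^{\otimes d}$. Their weights $\mu$ are finitely supported, and
$\mu_j\ge0$ for $j>m$. So a vector of weight $\mu$ is killed by $E_{ij}$
whenever $i\le j$, $j>m$ and $\mu_j=0$. On each vector, $\Omega$ therefore
agrees with the Casimir element of $\gl(m|N)$ for all large $N$, and hence
$\Omega$ commutes with $\G$. By Lemmas~\ref{pieri} and \ref{casimir}, it
satisfies a polynomial equation on each of these modules, so $T_\la$ is
defined and exact on them. Finally, the argument of Section~\ref{tensor}
remains valid because $E^{\otimes d}$ has finite-dimensional weight spaces.
\end{rem}

The rest of this section recovers the reformulation and the corollaries given
in \cite{CKL}. We first recall Brundan's Bruhat ordering and relative length
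\cite[\S2-b, \S3-g]{B}, in the explicit form of \cite[Section 3.1]{SZ}. A
dominant weight $\mu$ is determined by the two sets
\[
A(\mu)=\{\mu_i+1-i\mid1\le i\le m\},\qquad
B(\mu)=\{b-m-\mu_{m+b}\mid1\le b\le n\}.
\]
Its \emph{core} is the pair $(A(\mu)\setminus B(\mu),B(\mu)\setminus A(\mu))$,
and its \emph{atypical entries} are the elements $z_1(\mu)>z_2(\mu)>\cdots$
of $A(\mu)\cap B(\mu)$. Call an integer \emph{free} if it lies in neither set
of the core. Then $\mu\preccurlyeq\gamma$ means that $\mu$ and $\gamma$ have
the same core and that $z_t(\mu)\le z_t(\gamma)$ for all $t$. In this case
\[
\overline\ell(\mu,\gamma)=\sum_t\#\{z\text{ free}\mid z_t(\mu)<z\le z_t(\gamma)\}.
\]

\begin{thm}[{\cite[Theorem 5.2]{CKL}}]\label{intrinsic}
In Theorem~\ref{main} we have $Z_k\cong\bigoplus_\mu V(\mu)$, where the sum is
over all dominant $\mu\preccurlyeq\la^\natural$ with
$\overline\ell(\mu,\la^\natural)=k$.
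\end{thm}

\begin{proof}
Put $x_i=\la_i+1-i$, $X=\{x_1,x_2,\dots\}$ and $J=\{z\in\ZZ\mid z\le n-m\}$.
Since $\la_{m+1}\le n$, we have $X\setminus J=\{x_1,\dots,x_p\}$ for some
$0\le p\le m$. Take $w\in W^0$, and put $\nu=w\circ\la$ and
$A=\{x_{i_1},\dots,x_{i_m}\}$. By \eqref{dot}, the numbers $\nu_i+1-i$ run
through $A$ for $i\le m$, and through $X\setminus A$ for $i>m$. Thus
$\nu_{m+1}\le n$ if and only if $X\setminus A\subset J$, that is, $i_a=a$ for
all $a\le p$. Assume that this holds.

If $\beta$ is a partition with $\beta_1\le n$, the numbers $\beta_j+1-j$
$(j\ge1)$ and $b-\beta'_b$ $(1\le b\le n)$ list every integer $\le n$ exactly
once \cite[I, (1.7)]{M}. Taking $\beta=\nu^+$, we get
$B(\nu^\natural)=J\setminus(X\setminus A)$, while $A(\nu^\natural)=A$. So
$\nu^\natural$ has core $(X\setminus J,J\setminus X)$, independently of $w$,
and its atypical entries are $x_{i_{p+1}},\dots,x_{i_m}$.

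The free integers in $J$ are $x_{p+1}>x_{p+2}>\cdots$, and the first $m-p$ of
them are the atypical entries of $\la^\natural$. A dominant weight
$\mu\preccurlyeq\la^\natural$ therefore amounts to a choice of any $m-p$ of
these integers. Hence it equals $\nu^\natural$ for exactly one $w$ as above,
and $\overline\ell(\mu,\la^\natural)=\sum_{a>p}(i_a-a)=l(w)$.
\end{proof}

In particular we recover the cohomology computed in \cite{CZ}.

\begin{cor}\label{homology}
For $\la\in\Pmn$ and $k\ge0$, there are $\G_0$-module isomorphisms
\[
{\rm H}^k(\G_{+1};L(\la^\natural))\cong{\rm H}_k(\G_{-1};L(\la^\natural))
\cong\bigoplus_{\mu\preccurlyeq\la^\natural,\ \overline\ell(\mu,\la^\natural)=k}L^0(\mu).
\]
\end{cor}

\begin{proof}
Kac modules are free over $U(\G_{-1})$, so the homology is computed by the
complex $Z_k/\G_{-1}Z_k\cong\bigoplus_\mu L^0(\mu)$. No $\mu$ occurs in two
different degrees, so its differentials vanish. The first isomorphism comes
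from contravariant duality, which interchanges $\G_{+1}$ and $\G_{-1}$ and
fixes $L(\la^\natural)$ and every $L^0(\mu)$.
\end{proof}

\begin{cor}
Let $\la\in\Pmn$. If $\la_m\ge n$, then $V(\la^\natural)$ is irreducible.
Otherwise its maximal submodule is generated by one singular vector, of
weight $(\sigma\circ\la)^\natural$.
\end{cor}

\begin{proof}
The maximal submodule is the image of $Z_1\cong V((\sigma\circ\la)^\natural)$.
By \eqref{sigma}, $Z_1=0$ exactly when $\la_m\ge n$. If $Z_1\ne0$, then
$d_2Z_2\subset\G_{-1}Z_1\ne Z_1$ by the preceding proof, and so $d_1\ne0$.
\end{proof}

We end by carrying out one step of the induction.

\begin{example}
Let $\G=\gl(1|2)$ and $\la=(1)$, so that $L(\la^\natural)=E$ and $c(\la)=0$.
Here $D_k=V(-k\,|\,k,0)$. The filtration of $D_k\otimes E$ has the quotients
\[
V(1-k\,|\,k,0),\qquad V(-k\,|\,k+1,0),\qquad V(-k\,|\,k,1),
\]
the last one only for $k\ge1$. The eigenvalues of $\Omega$ on them are $-2k$,
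$-2k-2$ and $0$. Keeping the eigenvalue $0$ gives the resolution
\[
\cdots\lra V(-2\,|\,2,1)\lra V(-1\,|\,1,1)\lra V(1\,|\,0,0)\lra E\lra0.
\]
By \cite[Example 5.1]{CKL}, the same module has no resolution by direct sums
of Verma modules.
\end{example}

\end{document}
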